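\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title{The sharp rigidity threshold for square orbits,\\ and orbits along polynomials of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,T)$ be a uniquely ergodic system with metric $\rho$, and let $(q_n)$ be an increasing sequence whose consecutive terms are coprime. Kasprzak proved that the rigidity condition
\[
\max_{t\le q_{n+1}^{\theta}}\ \sup_{x\in X}\rho(x,T^{tq_n}x)=o(1)
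\]
with $\theta=4/5$ forces all square orbits to equidistribute. We prove that $\theta=1/2$ is enough, for every quadratic polynomial, and that $q_{n+1}^{1/2}$ cannot be replaced by any function of smaller order. For polynomials of degree $d\ge3$ we show that $\theta=1-2/d^3$ is enough and that no $\theta<1-1/d$ is. For $d$-th powers and typical sequences $(q_n)$ the critical exponent is exactly $1-1/d$. As an application we obtain a weakly mixing real-analytic diffeomorphism of a torus all of whose orbits equidistribute along all nonconstant integer polynomials.
\end{abstract}

\section{Introduction}

\subsection{Ergodic averages along polynomials}

Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $(X,\rho)$, with invariant measure $\mu$, and let $P$ be a polynomial with integer coefficients. This paper is about the behaviour of
\begin{equation}\label{avg}
\frac1N\sum_{m=1}^{N}f(T^{P(m)}x),\qquad f\in C(X),
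\end{equation}
at every point $x$. We say that \emph{all $P$-orbits equidistribute} if for each $f\in C(X)$ these averages tend to $\int f\,d\mu$ uniformly in $x$.

By Bourgain's theorem \cite{Bo1}, the averages (\ref{avg}) converge for $\mu$-almost every $x$. The exceptional set need not be empty, as the constructions of Pavlov \cite{Pa} and of Kanigowski, Lema\'nczyk and Radziwi\l\l{} (\cite{KLR}, Section 11) show. The classical positive results, due to Weyl for rotations and to Leibman \cite{Le} for nilsystems, depend on algebraic structure that weakly mixing systems lack.

Kasprzak \cite{K1} found that a quantitative form of rigidity can take the place of this structure.

\begin{defn}
A strictly increasing sequence $(q_n)$ of positive integers is \emph{admissible} if $\gcd(q_n,q_{n+1})=1$ for all $n$. For $\psi:\Z^+\to(0,\infty)$, the system $(X,T)$ is \emph{$\psi$-rigid} along $(q_n)$ if
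\[
\lim_{n\to\infty}\ \max_{0\le t\le\psi(q_{n+1})}\ \sup_{x\in X}\rho(x,T^{tq_n}x)=0,
\]
where $t$ runs over integers. If $\psi(q)=q^\theta$, we call the system \emph{rigid with exponent $\theta$}.
\end{defn}

The main theorem of \cite{K1} states that rigidity with exponent $4/5$ along an admissible sequence implies equidistribution of all square orbits. Only exponents $\theta<1$ are of interest, since exponent $1$ forces $T$ to be the identity (\cite{K1}, Section 3.3). In degrees four and higher the method of \cite{K1} would require this impossible amount of rigidity. Question 1 there asks whether an analogous theorem holds in those degrees, and Question 4 asks whether averages along cubes can diverge under rigidity with exponent $4/5$. In the later paper \cite{K2}, Kasprzak constructs Toeplitz systems in which averages converge along one power and diverge along another. We know of no earlier improvement of the exponent $4/5$.

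\subsection{Main results}

Our first two theorems determine exactly how much rigidity is needed for quadratic polynomials.

\begin{thm}\label{quad}
Let $(X,T)$ be uniquely ergodic and rigid with exponent $1/2$ along an admissible sequence. Then all $P$-orbits equidistribute for every integer polynomial $P$ of degree $2$.
\end{thm}

\begin{thm}\label{counter}
Let $P$ be an integer polynomial of degree $d\ge2$, and let $\psi$ be nondecreasing with
\[
\liminf_{q\to\infty}\frac{\psi(q)}{q^{1-1/d}}=0.
\]
Then there is a uniquely ergodic, weakly mixing system, $\psi$-rigid along an admissible sequence $(q_n)$, in which the averages (\ref{avg}) diverge for some $f$ and $x$. Given any sets $\mathcal F_q\subset\Z^+$ of density zero, one can also arrange that $q_{n+1}\notin\mathcal F_{q_n}$ for all $n$.
\end{thm}

Constant factors in $\psi$ do not matter (Fact \ref{subadd}). Hence, for nondecreasing $\psi$, \emph{$\psi$-rigidity along an admissible sequence forces equidistribution of square orbits if and only if $\liminf\psi(q)/\sqrt q>0$.}

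In higher degrees we prove the following.

\begin{thm}\label{high}
Let $(X,T)$ be uniquely ergodic and rigid with exponent $\theta$ along an admissible sequence.
\begin{enumerate}
\item[(a)] If $d\ge3$ and $\theta\ge1-2/d^3$, then all $P$-orbits equidistribute for every integer polynomial $P$ of degree $d$.
\item[(b)] If $\theta>3/4$, then all $(m^3)$-orbits equidistribute.
\end{enumerate}
\end{thm}

Part (a) answers Question 1 of \cite{K1} positively, and part (b) answers Question 4 negatively. For $d\ge3$ a gap remains between Theorems \ref{counter} and \ref{high}. For monomials we close it, apart from the endpoint, when the sequence $(q_n)$ is typical in the following sense.

\begin{thm}\label{typ}
For each $d\ge2$ there are sets $\mathcal E_q^{(d)}\subset\Z^+$, $q\ge1$, of density zero with the following property. Suppose that $(q_n)$ is admissible and $q_{n+1}\notin\mathcal E^{(d)}_{q_n}$ for all $n$. If $(X,T)$ is uniquely ergodic and rigid along $(q_n)$ with some exponent $\theta>1-1/d$, then all $(m^d)$-orbits equidistribute.
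\end{thm}

By the last sentence of Theorem \ref{counter}, no choice of the exceptional sets allows an exponent below $1-1/d$. We deduce two statements in which rigidity does not appear.

\begin{cor}\label{all}
There is a real-analytic, area-preserving, uniquely ergodic and weakly mixing diffeomorphism of a two-dimensional torus for which all $P$-orbits equidistribute for every nonconstant integer polynomial $P$.
\end{cor}

\begin{cor}\label{sep}
For every $d\ge2$ there is a uniquely ergodic, weakly mixing system in which all $(m^j)$-orbits equidistribute for $1\le j\le d$, while the averages along $m^{d+1}$ diverge for some $f$ and $x$.
\end{cor}

The basic mechanism comes from \cite{K1}. Rigidity at $q_n$ makes an orbit locally periodic, and rigidity at $q_{n-1}$ lets one average along progressions with difference $q_{n-1}$. In \cite{K1} the values of $P$ modulo $q_n$ are counted in each such progression. We need the count to be correct only in mean square, which Lemma \ref{approx} expresses in Fourier terms. For quadratics this leads to a lattice point problem that can be solved without any logarithmic loss. In higher degrees it allows us to use Weyl sums whose length is a small power of $q_n$.

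\subsection{Open questions}

We have not been able to decide the following.

\begin{question}
Let $d\ge3$. Does rigidity with an exponent $\theta>1-1/d$ along an arbitrary admissible sequence imply equidistribution of all $P$-orbits for every $P$ of degree $d$? What happens at $\theta=1-1/d$?
\end{question}

For cubes the undecided range is $2/3\le\theta\le3/4$. The main obstacle to removing the exceptional sets from Theorem \ref{typ} is that we can prove Lemma \ref{mean} only on average over the modulus.

\begin{question}
Does Theorem \ref{typ} hold for polynomials other than monomials?
\end{question}

\section{Notation and facts}

\subsection{General}

We write $e(\xi)=e^{2\pi i\xi}$, and $\|\xi\|$ is the distance from $\xi$ to $\Z$. Constants in $O(\cdot)$ and $\ll$ may depend on $P$, on $\theta$, and on the arbitrarily small exponent $\eps>0$. Sums over $k\le K$ start at $k=1$. When coprime integers $q,Q$ are under discussion, $\bar q$ is an inverse of $q$ modulo $Q$.

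The divisor function satisfies $\tau(q)\ll q^\eps$, and
\begin{equation}\label{gcd}
\sum_{k\le y}\gcd(k,q)\le\sum_{D\mid q}D\lfloor y/D\rfloor\le\tau(q)y .
\end{equation}
For a positive integer $L$ the Fej\'er kernel satisfies
\begin{equation}\label{fejer}
F_L(\xi):=\sum_{|k|<L}\Big(1-\frac{|k|}{L}\Big)e(k\xi),\qquad 0\le F_L(\xi)\le\min\Big(L,\frac1{4L\|\xi\|^2}\Big).
\end{equation}

\subsection{Exponential sums}

The next two facts are used only in degrees handled by Section \ref{higher}.

\begin{fact}\label{weyl}
Let $U$ be a real polynomial of degree $d\ge3$ whose leading coefficient is a fraction $b/r$ in lowest terms, and let $I$ consist of $H$ consecutive integers. Then
\[
\abs{\frac1H\sum_{m\in I}e(U(m))}\ll_{d,\eps}H^\eps\Big(\frac1r+\frac1H+\frac r{H^d}\Big)^{1/\sigma}
\]
holds both with $\sigma=2^{d-1}$ and with $\sigma=d(d-1)$.
\end{fact}

The first value gives Weyl's inequality (\cite{Va}, Lemma 2.4). The second is (\cite{Bo2}, Theorem 5), a consequence of the main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG, Wo}.

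\begin{fact}[\cite{Va}, Theorems 4.1 and 4.2]\label{vaughan}
Let $d\ge2$, $\gcd(b,r)=1$ and $C(r,b)=\frac1r\sum_{m=1}^re(bm^d/r)$. Then $C(r,b)\ll_d r^{-1/d}$, and for all real $\beta$ and $M\ge1$
\[
\sum_{m\le M}e\big((b/r+\beta)m^d\big)=C(r,b)\int_0^Me(\beta y^d)\,dy+O_{d,\eps}\Big(r^{1/2+\eps}(1+M^d|\beta|)^{1/2}\Big).
\]
\end{fact}

\subsection{Dynamical systems}

The function $j\mapsto\sup_x\rho(x,T^jx)$ is even and subadditive on $\Z$. Together with uniform continuity this gives the following observation, also used in \cite{K1}.

\begin{fact}\label{subadd}
If $\psi\to\infty$ and $(X,T)$ is $\psi$-rigid along $(q_n)$, then it is $A\psi$-rigid for each constant $A$. Moreover, for $f\in C(X)$,
\[
\delta_n(A):=\sup\big\{\abs{f(T^{tq_n}x)-f(x)}:x\in X,\ |t|\le A\psi(q_{n+1})\big\}\longrightarrow0 .
\]
\end{fact}

The set $\{1,\dots,N\}$ consists of the intervals $(N_j,2N_j]$ with $N_j=\lfloor N/2^j\rfloor$, $j\ge1$, and $O(\log N)$ further points. So all $P$-orbits equidistribute as soon as
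\[
A_N(x):=\frac1N\sum_{N<m\le2N}f(T^{P(m)}x)
\]
tends to $0$ uniformly in $x$ for every real $f\in C(X)$ with $|f|\le1$ and $\int f\,d\mu=0$. In Sections \ref{quadratic} and \ref{higher} we fix such an $f$. There, once an index $n$ is chosen, we write
\[
q=q_{n-1},\qquad Q=q_n .
\]

\subsection{Special flows}

Let $\alpha$ be irrational and let $R:\T\to(0,\infty)$ be continuous. Let $X_R$ be the quotient of $\T\times\R$ by the map $(x,y)\mapsto(x+\alpha,y-R(x))$. It is a compact metrizable space, and the choice of metric does not affect rigidity. The special flow under $R$ is $T_s[x,y]=[x,y+s]$. Its only invariant probability measure is the normalized Lebesgue measure $\mu$.

\begin{fact}\label{flow}
Suppose that there is no real $\xi\ne0$ and measurable $u:\T\to\mathbb C$ with $|u|=1$ and $u(x+\alpha)=e(\xi R(x))u(x)$ almost everywhere. Then each $T_s$ with $s\neq0$ is weakly mixing and uniquely ergodic.
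\end{fact}

The hypothesis is the standard criterion for weak mixing of the flow, and weak mixing passes to each $T_s$ (see \cite{CFS}). If $\nu$ is a $T_s$-invariant probability measure, then $\frac1s\int_0^s(T_t)_*\nu\,dt$ is invariant under the flow, so it equals $\mu$. Since $\mu$ is ergodic for $T_s$, it follows that $\nu=\mu$.

\section{Quadratic polynomials}\label{quadratic}

\subsection{Approximation by trigonometric polynomials}

The following lemma contains all the dynamics needed for our positive results.

\begin{lem}\label{approx}
Let $(X,T)$ be uniquely ergodic and rigid with exponent $\theta\in(0,1)$ along an admissible sequence. Fix $\eta\in(0,1]$ and $B\ge1$, and put $K=\eta Q^{1-\theta}$. There is a sequence $\eps_n\to0$ with the following property. For every $x\in X$ and every interval $J$ of length at most $BQq_{n+1}^\theta$, there are numbers $c_k$ with $\sum|c_k|^2\le1$ such that
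\[
\Big|f(T^ix)-\sum_{0<|k|\le K}c_k\,e\Big(\frac{k\bar qi}{Q}\Big)\Big|\le\eps_n\qquad\text{for all }i\in J\cap\Z .
\]
Consequently, for any finitely many integers $i_m\in J$ and weights $w_m\ge0$ with sum $1$,
\begin{equation}\label{transfer}
\Big|\sum_mw_mf(T^{i_m}x)\Big|\le\eps_n+\bigg(2\sum_{k\le K}\Big|\sum_mw_m\,e\Big(\frac{k\bar q\,i_m}{Q}\Big)\Big|^2\bigg)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $n$ is large. Pick an integer $b\in J$ and define $G:\Z/Q\Z\to[-1,1]$ by $G(\bar qi)=f(T^ix)$ for $b\le i<b+Q$. Reducing $i$ modulo $Q$ into this range, we get for any $C\ge 1$
\begin{equation}\label{per}
\abs{f(T^ix)-G(\bar qi)}\le\delta_n(C+1)\qquad\text{if }|i-b|\le CQq_{n+1}^\theta .
\end{equation}
Fix $A\ge1$. Let $y=\bar qi$ with $b\le i<b+Q$, and let $|t|\le AQ^\theta$. Then $y+t\equiv\bar q(i+tq)\pmod Q$ and $|i+tq-b|\le(A+1)Qq_{n+1}^\theta$. By (\ref{per}) and rigidity at the index $n-1$,
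\begin{equation}\label{cont}
\abs{G(y+t)-G(y)}\le\delta_n(A+2)+\delta_{n-1}(A).
\end{equation}

Let $L=\lceil K\rceil$, so that $2L\le Q$, and let $\widehat G(k)=\frac1Q\sum_{y\bmod Q}G(y)e(-ky/Q)$. Put
\[
G_L(y)=\frac1Q\sum_{-Q/2<t\le Q/2}F_L(t/Q)\,G(y-t)=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)\widehat G(k)\,e(ky/Q).
\]
The weights $F_L(t/Q)/Q$ are nonnegative and add up to $1$. By (\ref{fejer}), those with $|t|>AQ^\theta$ have total mass $O(Q^{1-\theta}/(AL))=O(1/(A\eta))$. So (\ref{per}) and (\ref{cont}) give, for $i\in J$,
\[
\abs{f(T^ix)-G_L(\bar qi)}\le\delta_n(B+1)+\delta_n(A+2)+\delta_{n-1}(A)+O\Big(\frac1{A\eta}\Big).
\]
The constant term $\widehat G(0)=\frac1Q\sum_{b\le i<b+Q}f(T^ix)$ tends to $0$ uniformly in $x$ and $b$, by unique ergodicity. Take $c_k=(1-|k|/L)\widehat G(k)$ for $0<|k|<L$ and $c_k=0$ otherwise. Parseval's identity gives $\sum|c_k|^2\le1$. These coefficients do not depend on $A$, so letting $n\to\infty$ and then $A\to\infty$ proves the first claim. Inequality (\ref{transfer}) follows by the Cauchy--Schwarz inequality.
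\end{proof}

\subsection{Main result}

As is usual for pair correlations of quadratic sequences (see e.g.\ \cite{HB}), the last term in (\ref{transfer}) leads to a linear counting problem. In the next lemma it is important that $u$ is kept away from $0$, since otherwise a logarithm is lost.

\begin{lem}\label{count}
Let $q,Q$ be coprime positive integers, and let $N\ge q$, $V\ge K\ge1$ and $B\ge1$. The number of integer triples $(k,u,v)$ with
\[
1\le k\le K,\qquad N\le u\le BN,\qquad|v|\le V,\qquad ku\equiv qv\pmod Q
\]
is $O_B\big(V(KN/Q+\tau(q))\big)$.
\end{lem}

\begin{proof}
Fix $k$, let $D=\gcd(k,q)$, and write $ku-qv=jQ$. As $D$ is coprime to $Q$, it divides $j$. For a given $j$, any two solutions $(u,v)$ differ by an integer multiple of $(q/D,k/D)$. Since $N\ge q$ and $V\ge k$, the number of solutions in our range is at most
\[
1+\min\Big(\frac{BND}q,\frac{2VD}k\Big)\ll_BD\min\Big(\frac Nq,\frac Vk\Big).
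\]
There are at most $2(BkN+qV)/(DQ)$ possible nonzero values of $j$. Together they contribute
\[
\ll_B\frac{kN+qV}{Q}\min\Big(\frac Nq,\frac Vk\Big)\le\frac{2NV}Q
\]
for each $k$, hence $O_B(KNV/Q)$ in all. The value $j=0$ can occur only when $k\le qV/N$. By (\ref{gcd}) its total contribution is
\[
\ll_B\frac Nq\sum_{k\le qV/N}\gcd(k,q)\le\tau(q)V.\qedhere
\]
\end{proof}

Fix a nonnegative function $W\in C^2(\R)$ which is positive exactly on $(0,1)$. For large $H$ put $w_h=W(h/H)\big/\sum_{h'\in\Z}W(h'/H)$.

\begin{lem}\label{energy}
Let $P(m)=am^2+bm+c$ be an integer polynomial with $a\ge1$. Let $q<Q$ be coprime, with $Q$ large, and let $H=Q^{1/2}$. If $1\le K\le H$ and $N\ge(qQ)^{1/2}$, then
\[
\Sigma:=\frac1N\sum_{N<m\le2N}\ \sum_{k\le K}\Big|\sum_hw_h\,e\Big(\frac{k\bar qP(m+h)}Q\Big)\Big|^2\ll\frac KH+\frac{\tau(q)}{\sqrt q}.
\]
\end{lem}

\begin{proof}
If $h+h'=s$, then
\[
P(m+h)-P(m+h')=(2h-s)(2am+as+b).
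\]
Put $u(m,s)=2(2am+as+b)$. Expanding the square and grouping the terms by $s$, we find
\[
\Big|\sum_hw_h\,e\Big(\frac{k\bar qP(m+h)}Q\Big)\Big|^2\le\sum_{0\le s\le2H}\Big|\sum_hw_hw_{s-h}\,e\Big(\frac{k\bar q\,u(m,s)h}{Q}\Big)\Big|.
\]
The sequence $h\mapsto w_hw_{s-h}$ is supported on $O(H)$ points, has size $O(H^{-2})$, and has second differences $O(H^{-4})$. Estimating trivially, or summing by parts twice, we get
\[
\Big|\sum_hw_hw_{s-h}\,e(\xi h)\Big|\ll\frac1H\min\Big(1,\frac1{(H\|\xi\|)^2}\Big)\le\frac4H\sum_{j\ge0}4^{-j}\,\mathbf 1\big[\|\xi\|\le2^j/H\big].
\]
For fixed $s$ the map $m\mapsto u(m,s)$ is injective. Its values lie in $[N,13aN]$, because $H\le N$ and $N$ is large. Therefore
\[
\Sigma\ll\frac1N\sum_{j\ge0}4^{-j}\,\#\Big\{(k,u):1\le k\le K,\ N\le u\le13aN,\ \Big\|\frac{k\bar qu}Q\Big\|\le\frac{2^j}H\Big\}.
\]
The last condition says that $ku\equiv qv\pmod Q$ for some $|v|\le2^jQ/H=2^jH$. We have $N\ge q$ and $2^jH\ge K$, so Lemma \ref{count} gives
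\[
\Sigma\ll\frac1N\sum_{j\ge0}2^{-j}H\Big(\frac{KN}Q+\tau(q)\Big)\ll\frac KH+\frac{\tau(q)H}N .
\]
Finally, $H/N\le q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Replacing $(T,P)$ by $(T^{-1},-P)$ if necessary, we may assume that $P$ has positive leading coefficient. Given a large $N$, choose $n$ with
\[
(q_{n-1}q_n)^{1/2}\le N<(q_nq_{n+1})^{1/2},
\]
and let $H=Q^{1/2}$. Shifting the range of summation by $h\le H$ changes $A_N(x)$ by at most $2H/N\le2q^{-1/2}$. Hence
\[
\abs{A_N(x)}\le\frac2{\sqrt q}+\frac1N\sum_{N<m\le2N}\Big|\sum_hw_hf(T^{P(m+h)}x)\Big|.
\]
For each $m$, the numbers $P(m+h)$ with $0\le h\le H$ lie in an interval of length $O(NH)$, and $NH\le Qq_{n+1}^{1/2}$. Fix $\eta\in(0,1]$ and apply (\ref{transfer}) with $\theta=1/2$ and $K=\eta H$ to each inner sum. The Cauchy--Schwarz inequality in $m$ and Lemma \ref{energy} give
\[
\abs{A_N(x)}\le\frac2{\sqrt q}+\eps_n+O\Big(\big(\eta+\tau(q)/\sqrt q\big)^{1/2}\Big).
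\]
As $N\to\infty$ we have $n\to\infty$ and $q\to\infty$, so $\limsup_N\sup_x|A_N(x)|\ll\eta^{1/2}$. Since $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Higher degrees}\label{higher}

Rigidity with a given exponent implies rigidity with every smaller one, so we may assume that $\theta<1$. Throughout this section we put
\[
\kappa=1-\theta,\qquad K=Q^\kappa,\qquad\lambda=\frac\theta{d-1},
\]
and use Lemma \ref{approx} with $\eta=1$. For a block $I\subset(N,2N]$ of consecutive integers let
\[
S_I(\xi)=\frac1{|I|}\sum_{m\in I}e(\xi P(m)),\qquad\Sigma(I)=\sum_{k\le K}\abs{S_I(k\bar q/Q)}^2 .
\]
The set $P(I)$ lies in an interval of length $O(|I|N^{d-1})$. So (\ref{transfer}) gives
\begin{equation}\label{block}
\Big|\frac1{|I|}\sum_{m\in I}f(T^{P(m)}x)\Big|\le\eps_n+\big(2\Sigma(I)\big)^{1/2}\qquad\text{whenever }|I|N^{d-1}\le2Qq_{n+1}^\theta .
\end{equation}

\subsection{Arbitrary admissible sequences}

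\begin{proof}[Proof of Theorem \ref{high}(a)]
We may take $\kappa=2/d^3$. Choose $n$ with $q_n^\lambda\le N<q_{n+1}^\lambda$, and let $H=\min(N,Q)$, so that $Q^\lambda\le H\le Q$. Partition $(N,2N]$ into blocks $I$ with $H\le|I|\le2H$. Since $N^{d-1}<q_{n+1}^\theta$, the bound (\ref{block}) applies to each block.

Let $a$ be the leading coefficient of $P$. For $k\le K$ the fraction $ak\bar q/Q$ has reduced denominator $r$ with $Q^\theta/|a|\le r\le Q$. As $\theta\ge\lambda\ge d\lambda-1$, we have
\[
\frac1r+\frac1H+\frac r{H^d}\ll Q^{1-d\lambda}=Q^{-(1-d\kappa)/(d-1)} .
\]
Fact \ref{weyl} with $\sigma=d(d-1)$ now gives $\Sigma(I)\ll Q^{\omega+\eps}$, where
\[
\omega=\kappa-\frac{2(1-d\kappa)}{d(d-1)^2}=\frac2{d^3}\Big(1-\frac{d^2-2}{(d-1)^2}\Big)<0 .
\]
Averaging (\ref{block}) over the blocks shows that $A_N(x)\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(b)]
Here $P(m)=m^3$ and $\kappa<1/4$. Choose $n$ with
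\[
q_{n-1}^{1/2}q_n^{\theta}\le N^2<q_n^{1/2}q_{n+1}^{\theta}.
\]
Then (\ref{block}) applies to every block with $|I|\le2Q^{1/2}$. We distinguish two cases.

\emph{Case 1: $N\ge Q^{1/2}$.} Partition $(N,2N]$ into blocks with $\lfloor Q^{1/2}\rfloor\le|I|\le2Q^{1/2}$. The reduced denominator of $k\bar q/Q$ lies between $Q^\theta$ and $Q$. Fact \ref{weyl} with $\sigma=4$ gives $\Sigma(I)\ll Q^{\kappa-1/4+\eps}=o(1)$.

\emph{Case 2: $N<Q^{1/2}$.} We use the single block $I=(N,2N]$. The choice of $n$ now implies $q^{1/2}\le Q^\kappa$. Write $q\bar q=1+jQ$, so that $\gcd(j,q)=1$ and
\[
\frac{k\bar q}Q=\frac{kj}q+\beta,\qquad\beta=\frac k{qQ}.
\]
With $D=\gcd(k,q)$, the fraction $kj/q$ has reduced denominator $r=q/D$, and $r\beta=k/(DQ)$. We apply Fact \ref{vaughan} with $M=N$ and $M=2N$, using $\int_0^Me(\beta y^3)\,dy\ll\beta^{-1/3}$. This gives
\[
\abs{S_I(k\bar q/Q)}^2\ll\frac1{N^2}\Big(\frac{DQ}k\Big)^{2/3}+Q^\eps\Big(\frac q{N^2}+\frac{kN}Q\Big).
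\]
Grouping the terms by $D$ shows that $\sum_{k\le K}(\gcd(k,q)/k)^{2/3}\ll\tau(q)K^{1/3}$. Since $q^{1/2}Q^{1-\kappa}\le N^2<Q$, we obtain
\[
\Sigma(I)\ll Q^\eps\Big(\frac{K^{1/3}Q^{2/3}}{N^2}+\frac{Kq}{N^2}+\frac{K^2N}Q\Big)\le Q^\eps\big(Q^{(4\kappa-1)/3}+Q^{3\kappa-1}+Q^{2\kappa-1/2}\big)=o(1).
\]
In both cases (\ref{block}) shows that $A_N(x)\to0$ uniformly.
\end{proof}

\subsection{Typical sequences}

In this subsection $P(m)=m^d$. We first prove an upper bound for a sum like $\Sigma(I)$, on average over $Q$. This bound loses a factor $Q^\eps$, whereas we need $o(1)$. We then gain a power of $Q$ by extracting a small prime factor from $m$. The use of the Tur\'an--Kubilius inequality for such an extraction follows K\'atai \cite{Ka}.

Let $\mathcal M=\{\lceil e^{\sqrt j}\rceil:j\ge1\}$. Ratios of consecutive elements of $\mathcal M$ tend to $1$, and $\mathcal M$ has $O(\log^2Y)$ elements up to $Y$. Write $S_M(\xi)=\frac1M\sum_{M<m\le2M}e(\xi m^d)$, and for coprime $q,Q$ put
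\[
E_q(Q)=\sum_{\substack{M\in\mathcal M\\Q^{1/d}\le M\le Q^2}}\ \sum_{k\le Q^{1/d}}\abs{S_M(k\bar q/Q)}^2 .
\]

\begin{lem}\label{mean}
For fixed $q$ and $Y\ge2$ we have
\[
\sum_{\substack{Y<Q\le2Y\\\gcd(Q,q)=1}}E_q(Q)\ll_{q}Y^{1+\eps}.
\]
\end{lem}

\begin{proof}
It is enough to bound the contribution of a single $M\in[Y^{1/d},4Y^2]$. Let $L=\lceil4Y^{1/d}\rceil$. Since $Q^{1/d}\le L/2$,
\[
\sum_{k\le Q^{1/d}}\abs{S_M(k\bar q/Q)}^2\le\frac2{M^2}\sum_{M<m,m'\le2M}F_L\Big(\frac{\bar q(m^d-m'^d)}Q\Big).
\]
Let $v$ be a residue of $\bar q(m^d-m'^d)$ modulo $Q$ of least absolute value. Then $|v|\le Y$ and $Q$ divides $m^d-m'^d-qv$. By (\ref{fejer}), $F_L(v/Q)\le\chi(v)$, where $\chi(v)=\min(L,Y^2/(Lv^2))$ and $\chi(0)=L$. So the contribution of $M$ is at most
\[
\frac2{M^2}\sum_{m,m'}\ \sum_{|v|\le Y}\chi(v)\,\#\{Q\in(Y,2Y]:Q\mid m^d-m'^d-qv\}.
\]
If $m^d-m'^d\ne qv$, the divisor bound allows $O_q(Y^\eps)$ values of $Q$. As $\sum_v\chi(v)\ll Y$, these terms contribute $O_q(Y^{1+\eps})$.

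If $m^d-m'^d=qv$, there are $O(Y)$ values of $Q$, and $v$ is determined by $m,m'$ and satisfies $|v|\ge|m-m'|M^{d-1}/q$. Since $LM^{d-1}\ge Y$, we get $\chi(v)\ll_qL/(1+|m-m'|^2)$. These terms therefore contribute $O_q(YL/M)=O_q(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typ}]
Define
\[
\mathcal E^{(d)}_q=\{Q:Q\le q^{4d}\}\cup\{Q:\gcd(Q,q)=1,\ E_q(Q)>Q^{1/q}\}.
\]
This set has density zero by Lemma \ref{mean} with $\eps=1/(2q)$. Our hypotheses give
\[
\kappa<1/d<\lambda,\qquad q_{n+1}>Q^{4d},\qquad E_q(Q)\le Q^{1/q}.
\]
Given $N$, choose $n$ with $q_n^\lambda\le N<q_{n+1}^\lambda$.

\emph{Case 1: $N>Q^2$.} Partition $(N,2N]$ into blocks of length $Q$ and a remainder of fewer than $Q$ points, which is negligible. The bound (\ref{block}) applies to each block. The sums $S_I(k\bar q/Q)$ are complete, with reduced denominator $Q/\gcd(k,Q)$. By Fact \ref{vaughan} and (\ref{gcd}),
\[
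\Sigma(I)\ll\sum_{k\le K}\Big(\frac{\gcd(k,Q)}Q\Big)^{2/d}\le\tau(Q)Q^{\kappa-2/d}=o(1).
\]
So $A_N(x)=o(1)$ uniformly in this case.

\emph{Case 2: $N\le Q^2$.} Since $\theta>1/2$, we have $N^d\le q_{n+1}^\theta$. Hence Lemma \ref{approx} applies to $J=[0,(2N)^d]$. Fix $\gamma>0$ with
\[
\kappa+d\gamma<1/d<\lambda-\gamma,
\]
and note that $2\gamma<2/d^2<\lambda$. Fix also $\zeta\in(0,1/2)$, and let $\mathcal P$ be the set of primes in $(Q^{\zeta\gamma},Q^\gamma]$. By Mertens' theorem,
\[
\ell:=\sum_{p\in\mathcal P}\frac1p=\log\frac1\zeta+o(1).
\]
Let $\nu(m)$ be the number of primes in $\mathcal P$ that divide $m$. Since $|\mathcal P|^2\le N$, expanding the square gives the Tur\'an--Kubilius bound $\sum_{N<m\le2N}(\nu(m)-\ell)^2\ll\ell N$. Inserting the weight $\nu(m)/\ell$ in $A_N(x)$, we obtain
\[
A_N(x)=\frac1{\ell N}\sum_{p\in\mathcal P}\ \sum_{N/p<m\le2N/p}f(T^{p^dm^d}x)+O(\ell^{-1/2}).
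\]
Let $M_p$ be the largest element of $\mathcal M$ not exceeding $N/p$. Then $M_p=(1+o(1))N/p$ uniformly in $p$, and $Q^{1/d}\le M_p\le Q^2$ for large $n$. Thus
\[
A_N(x)=\sum_{p\in\mathcal P}\frac1{\ell p}\cdot\frac1{M_p}\sum_{M_p<m\le2M_p}f(T^{p^dm^d}x)+O(\ell^{-1/2})+o(1).
\]
We apply (\ref{transfer}) for each $p$, and then the Cauchy--Schwarz inequality with the weights $1/(\ell p)$, which add up to $1$. This gives
\[
\abs{A_N(x)}\le\bigg(2\sum_{p\in\mathcal P}\frac1{\ell p}\sum_{k\le K}\abs{S_{M_p}(kp^d\bar q/Q)}^2\bigg)^{1/2}+O(\ell^{-1/2})+o(1).
\]
Here $kp^d\le Q^{\kappa+d\gamma}\le Q^{1/d}$, and an integer of this size has at most $\log_2Q$ representations in the form $kp^d$. The double sum is therefore at most
\[
\ell^{-1}Q^{-\zeta\gamma}E_q(Q)\log_2Q\le\ell^{-1}Q^{1/q-\zeta\gamma}\log_2Q,
\]
which tends to $0$ because $q=q_{n-1}\to\infty$.

Combining the cases, $\limsup_N\sup_x|A_N(x)|\ll(\log(1/\zeta))^{-1/2}$. Letting $\zeta\to0$ completes the proof.
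\end{proof}

\section{Examples and counterexamples}

\subsection{A family of special flows}

Any sequence with $q_0=1$, $q_1\ge2$ and $q_{n+1}\in q_{n-1}+q_n\Z^+$ is admissible. It is the sequence of denominators of the convergents $p_n/q_n$ of an irrational number $\alpha$, and for $n\ge1$
\begin{equation}\label{cf}
\frac1{2q_{n+1}}<\|q_n\alpha\|=|q_n\alpha-p_n|<\frac1{q_{n+1}} .
\end{equation}
For $n\ge1$ let $\phi_n:\T\to\R$ be $1/q_n$-periodic and $\Lambda_n$-Lipschitz, where
\begin{equation}\label{growth}
\Lambda_n\ge q_n,\qquad\Lambda_{n+1}\ge2\Lambda_n,\qquad\sum_{n\ge1}\frac{\Lambda_n}{q_{n+1}}\le\frac14 .
\end{equation}
For $m\in\Z$ define
\[
\Phi_m(x)=\sum_{j\ge1}\big(\phi_j(x+m\alpha)-\phi_j(x)\big).
\]
By periodicity and (\ref{cf}), the $j$-th term is at most $\Lambda_j|m|/(q_jq_{j+1})$ in absolute value. So $\Phi_m$ is continuous and $|\Phi_1|\le1/4$. Moreover, as $n\to\infty$,
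\begin{equation}\label{tail}
\Phi_m(x)=\sum_{j\le n}\big(\phi_j(x+m\alpha)-\phi_j(x)\big)+o(1)\qquad\text{uniformly for }|m|\le q_{n+1},\ x\in\T .
\end{equation}
Let $T$ be the time-one map of the special flow over $\alpha$ under $R=1+\Phi_1\ge3/4$. The $m$-th Birkhoff sum of $R$ is $m+\Phi_m$, so
\begin{equation}\label{iter}
T^m[x,y]=[x+m\alpha,\ y-\Phi_m(x)].
\end{equation}
Weakly mixing flows of this kind go back to Shklover \cite{Sh}, and related ones are used in \cite{K1}. We verify the properties we need directly.

\begin{lem}\label{family}
In this setting the following hold.
\begin{enumerate}
\item[(i)] If $\psi(q_{n+1})\Lambda_n/q_{n+1}\to0$, then $T$ is $\psi$-rigid along $(q_n)$.
\item[(ii)] If $\phi_n(x)=\cos(2\pi q_nx)$ for infinitely many $n$, then every nonzero power of $T$ is weakly mixing and uniquely ergodic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m=tq_n$ with $0\le t\le\psi(q_{n+1})$. For large $n$ we have $m\le\psi(q_{n+1})\Lambda_n\le q_{n+1}$. Also $\|m\alpha\|\le\psi(q_{n+1})/q_{n+1}=o(1/\Lambda_n)$. By (\ref{tail}) and (\ref{growth}),
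\[
|\Phi_m|\le2\Lambda_n\|m\alpha\|+o(1)=o(1).
\]
The claim follows from (\ref{iter}), since $\T\times[0,2]$ projects onto $X_R$ and the projection is uniformly continuous on compact sets.

(ii) We use Fact \ref{flow}. Suppose that $u(x+\alpha)=e(\xi R(x))u(x)$ with $|u|=1$ and $\xi\ne0$. Then $u(x+m\alpha)\overline{u(x)}=e(\xi m)e(\xi\Phi_m(x))$. Translation is continuous in $L^1$, so
\begin{equation}\label{one}
\Big|\int_\T e(\xi\Phi_m(x))\,dx\Big|\to1\qquad\text{as }\|m\alpha\|\to0 .
\end{equation}
For $n$ with $\phi_n(x)=\cos(2\pi q_nx)$, take $m=q_n\lfloor1/(2q_n\|q_n\alpha\|)\rfloor$. By (\ref{cf}) we have $m\le q_{n+1}$, $\|m\alpha\|\le1/(2q_n)$, and
\[
m\alpha\equiv\pm\frac1{2q_n}+O\Big(\frac1{q_{n+1}}\Big)\pmod1 .
\]
In (\ref{tail}), the terms with $j<n$ add up to at most $\Lambda_{n-1}/q_n=o(1)$ in absolute value. The term $j=n$ equals $-2\cos(2\pi q_nx)+O(q_n/q_{n+1})$, and $q_n/q_{n+1}\to0$ by (\ref{growth}). So along these $m$ the integral in (\ref{one}) tends to $\int_\T e(-2\xi\cos2\pi x)\,dx$. This number has modulus less than $1$, a contradiction.
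\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{all}]
Choose $q_1\ge10$ and $q_{n+1}\ge e^{q_n}$, and let $\phi_n(x)=\cos(2\pi q_nx)$ and $\Lambda_n=2\pi q_n$ for all $n$. Then (\ref{growth}) holds. The $n$-th term of $\Phi_1$ is a sinusoid of frequency $q_n$ and amplitude at most $2\pi e^{-q_n}$, so $R$ is real-analytic. Hence $X_R$ is a real-analytic torus, and $T$ is a real-analytic diffeomorphism preserving $dx\wedge dy$.

By Lemma \ref{family}(ii), all nonzero powers of $T$ are weakly mixing and uniquely ergodic, which also settles polynomials of degree $1$. Since $\Lambda_n\le2\pi\log q_{n+1}$, Lemma \ref{family}(i) shows that $T$ is rigid with every exponent $\theta<1$. Theorems \ref{quad} and \ref{high}(a) cover all degrees $d\ge2$.
\end{proof}

\subsection{Counterexamples}

We prescribe the Birkhoff sums of the roof function on a sparse set of times, an idea taken from (\cite{KLR}, Section 11) and (\cite{K1}, Section 4.4). What we add is the control of Lipschitz constants, which gives the exact rigidity rate.

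\begin{proof}[Proof of Theorem \ref{counter}]
There are constants $c,c'>0$, depending only on $P$, such that the following holds for all large $Q$ and $N=\lfloor cQ^{1/d}\rfloor$. The numbers $P(m)$ with $N/10<m\le N$, together with $0$, lie in $[-Q/4,Q/4]$ and are at mutual distances at least $c'Q^{1-1/d}$. Put
\[
N_n=\lfloor cq_{n+1}^{1/d}\rfloor,\qquad\Lambda_n=\max(2\pi,4/c')\,3^nq_nq_{n+1}^{1/d}.
\]

\emph{Choice of $\alpha$.} Let $q_0=1$ and $q_1=2$. Given $q_{n-1}$ and $q_n$, take a large integer $Y$ for which $\psi(Y)/Y^{1-1/d}$ is small. Since $\mathcal F_{q_n}$ has density zero, we can pick $q_{n+1}\in(Y/2,Y]$ outside $\mathcal F_{q_n}$ with $q_{n+1}\equiv q_{n-1}\pmod{q_n}$. As $\psi(q_{n+1})\le\psi(Y)$, a suitable choice of $Y$ ensures that the preceding paragraph applies to $Q=q_{n+1}$ and that
\[
\frac{\Lambda_n}{q_{n+1}}\le2^{-n-2},\qquad\frac{\psi(q_{n+1})\Lambda_n}{q_{n+1}}\le\frac1n .
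\]
In particular (\ref{growth}) holds.

\emph{Choice of $\phi_n$.} We proceed by induction, maintaining $|\phi_n|\le3^n$. If $3\mid n$, let $\phi_n(x)=\cos(2\pi q_nx)$. Otherwise put $y_n=0$ for $n\equiv1\pmod3$ and $y_n=1/2$ for $n\equiv2\pmod 3$.

Modulo $1/q_n$, the point $P(m)\alpha$ equals $P(m)(\alpha-p_n/q_n)$. By (\ref{cf}), these points for $N_n/10<m\le N_n$, together with $0$, lie in $[-1/(4q_n),1/(4q_n)]$ and are at mutual distances at least $c'/(2q_nq_{n+1}^{1/d})$. We can therefore define a $1/q_n$-periodic function by setting
\[
\phi_n(0)=0,\qquad\phi_n(P(m)\alpha)=-y_n-\sum_{j<n}\big(\phi_j(P(m)\alpha)-\phi_j(0)\big)\quad\text{for }N_n/10<m\le N_n,
\]
and interpolating linearly. Then $|\phi_n|\le1+2\sum_{1\le j<n}3^j\le3^n$, and the Lipschitz constant of $\phi_n$ is at most $4\cdot3^nq_nq_{n+1}^{1/d}/c'\le\Lambda_n$.

By Lemma \ref{family}, the resulting map $T$ is uniquely ergodic, weakly mixing and $\psi$-rigid along $(q_n)$.

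\emph{Divergence.} For $3\nmid n$, formulas (\ref{tail}) and (\ref{iter}) give
\[
T^{P(m)}[0,0]=[P(m)\alpha,\ y_n+o(1)]\qquad\text{uniformly for }N_n/10<m\le N_n .
\]
The circles $\{[x,0]:x\in\T\}$ and $\{[x,1/2]:x\in\T\}$ are disjoint, because $R\ge3/4$. Take a continuous $f:X_R\to[0,1]$ equal to $0$ on the first and to $1$ on the second. At the point $[0,0]$, the average (\ref{avg}) with $N=N_n$ is at most $1/10+o(1)$ for $n\equiv1\pmod3$, and at least $9/10-o(1)$ for $n\equiv2\pmod3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sep}]
Choose $\theta$ with $1-1/d<\theta<1-1/(d+1)$. Apply Theorem \ref{counter} with $P(m)=m^{d+1}$, $\psi(q)=q^\theta$ and $\mathcal F_q=\bigcup_{j=2}^d\mathcal E_q^{(j)}$. In the resulting system all $(m^j)$-orbits equidistribute, by Theorem \ref{typ} for $2\le j\le d$ and by unique ergodicity for $j=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

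\bibitem{Bo2} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. 296 (2017), 30--40.

\bibitem{BDG} J. Bourgain, C. Demeter, L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{HB} D. R. Heath-Brown, \emph{Pair correlation for fractional parts of $\alpha n^2$}, Math. Proc. Cambridge Philos. Soc. 148 (2010), 385--407.

\bibitem{KLR} A. Kanigowski, M. Lema\'nczyk, M. Radziwi\l\l, \emph{Prime number theorem for analytic skew products}, Ann. of Math. 199 (2024), 591--705.

\bibitem{K1} K. Kasprzak, \emph{Equidistribution of orbits at polynomial times in rigid dynamical systems}, arXiv:2501.05538.

\bibitem{K2} K. Kasprzak, \emph{Distribution of polynomial orbits in Toeplitz systems}, arXiv:2506.12942.

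\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986), 223--225.

\bibitem{Le} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005), 201--213.

\bibitem{Pa} R. Pavlov, \emph{Some counterexamples in topological dynamics}, Ergodic Theory Dynam. Systems 28 (2008), 1291--1322.

\bibitem{Sh} M. D. Shklover, \emph{Classical dynamical systems on the torus with continuous spectrum}, Izv. Vyssh. Uchebn. Zaved. Mat. (1967), no. 10, 113--124.

\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Wo} T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. 294 (2016), 532--561.

\end{thebibliography}

\end{document}
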